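\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\jump}[1]{\left\llbracket #1 \right\rrbracket}
\newcommand{\n}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Solitary waves between two deep fluids]{Existence and nonexistence of solitary gravity waves between two infinitely deep fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 76B25, 76B47, 76B55}
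\keywords{internal waves, deep water, solitary waves, extreme waves, vortex sheets}

\begin{document}

\begin{abstract}
A single irrotational fluid of infinite depth carries no two-dimensional solitary gravity waves, even if Stokes corners are allowed. We show that this fails for the interface between two infinitely deep fluids. For every stable pair of densities and every nonzero jump in the background velocity, we construct solitary waves of finite energy, without surface tension, at two explicit speeds. These waves are of extreme form: the interface touches itself at two stagnation points and traps a pocket of each fluid. It is exactly flat outside a bounded set, while the velocity has a dipole far field whose moment is fixed by the energy.

In the opposite direction, we prove for all densities and speeds that no solitary wave is a graph whose inclination stays below $41.8^\circ$.
\end{abstract}

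\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that the plane is filled by two immiscible ideal fluids with constant densities $\rho_->\rho_+>0$. In the undisturbed state, the lighter one occupies $\{y>0\}$, the heavier one occupies $\{y<0\}$, and they move horizontally with speeds $U_+$ and $U_-$. We look for a localized disturbance that propagates with constant speed $c$ under gravity alone. In the frame of the wave, the fluids occupy disjoint open sets $\Omega_\pm$ with common boundary $S=\R^2\setminus(\Omega_+\cup\Omega_-)$, and the background speeds are $q_\pm:=U_\pm-c$.

We assume that the vorticity is confined to $S$, so that the velocity $u$ in this frame satisfies
\begin{subequations}\label{euler}
\begin{equation}\label{bulk}
\nabla\cdot u=0,\quad \nabla\times u=0\quad\text{in }\Omega_\pm,\qquad u\to q_\pm e_1\quad\text{at infinity in }\Omega_\pm .
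\end{equation}
The pressure in $\Omega_\pm$ is $P=-\frac12\rho_\pm(|u|^2-q_\pm^2)-\rho_\pm gy$, where $g>0$. The interface is a streamline for both fluids, and there is no surface tension, so $P$ is continuous. Thus
\begin{equation}\label{bc}
u_\pm\cdot N=0,\qquad \jump{\rho(|u|^2-q^2)}=2\gamma y\qquad\text{on }S.
\end{equation}
\end{subequations}
Here $N$ is normal to $S$, $\jump{f}:=f_+-f_-$, and $\gamma:=g(\rho_--\rho_+)$.

By a \emph{solitary wave} we mean a solution of \eqref{euler} with the following properties. The set $S$ is a finite union of $C^1$ arcs that meet only at endpoints. Outside a bounded set, it is the graph of a function tending to zero, with $\Omega_+$ above it. The restrictions $u_\pm$ extend continuously to $\overline{\Omega_\pm}$. Lastly, the kinetic and potential energies of the disturbance,
\begin{equation}\label{energies}
K:=\frac12\int_{\R^2}\rho\,|u-qe_1|^2\,dx\,dy,\qquad
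\Pi:=\gamma\int_{(\Omega_-\cap\{y>0\})\cup(\Omega_+\cap\{y<0\})}|y|\,dx\,dy,
\end{equation}
are finite. Such a wave is a distributional solution of the steady inhomogeneous Euler equations in the whole plane. Note that each fluid has a single Bernoulli constant, whether or not $\Omega_\pm$ is connected.

When there is no upper fluid, the existence problem has a negative answer. Craig \cite{craig} excluded waves of one sign, and Hur \cite{hur12} excluded waves with algebraic decay. Ifrim and Tataru \cite{it} removed the decay hypothesis, and their theorem also rules out overhanging profiles and crests with a Stokes corner. Nonexistence in three dimensions was proved recently by Lokharu and Nilsson \cite{ln}.

For two fluids, solitary waves are known when at least one layer has finite depth \cite{at,amick}, or when there is surface tension \cite{di}. For two infinite layers, Sun \cite{sun} and Chen, Walsh, and Wheeler \cite{cww} showed that an algebraically decaying profile must change sign. To our knowledge, it has remained open whether \eqref{euler} has any nontrivial solitary wave. There is a good reason to expect that it does not. The linear dispersion relation
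\[
(\rho_+q_+^2+\rho_-q_-^2)|k|=\gamma
\]
has a real root $k$ unless both fluids are at rest, and so a steady disturbance should leave behind a train of periodic waves.

In this paper we show that solitary waves nevertheless exist whenever $U_+\neq U_-$. We distinguish two types of interface.

\subsection*{Case I: Graphs}
Here $S=\{y=\eta(x)\}$, where $\eta\in C^1(\R)$ has bounded derivative. In this case $\Pi=\frac\gamma2\int\eta^2\,dx$.

\subsection*{Case II: Extreme waves}
Here $S$ is a curve that touches itself, without crossing, at finitely many stagnation points. This is the two-fluid counterpart of the Stokes wave of greatest height. The computations of Grimshaw and Pullin \cite{gp,pg} and of Guan, Vanden-Broeck, Wang, and Dias \cite{gvwd} indicate that branches of interfacial waves can end in this way, with stagnant zones of one fluid enclosed by the other.

\subsection{Notation}
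We identify $(x,y)$ with $z=x+iy$. The symbols $\rho$ and $q$ denote the functions equal to $\rho_\pm$ and $q_\pm$ in $\Omega_\pm$. For an even or odd function $f$ on $\R$, we write
\[
\n f:=\n f_{L^2(0,\infty)}.
\]
The Fourier transform is $\hat f(\xi)=\int_\R f(s)e^{-is\xi}\,ds$.

\subsection{Statement of results}
Our main theorem produces solitary waves in Case II.

\begin{theorem}[Existence]\label{existence}
Let $\rho_->\rho_+>0$ and $U_+\neq U_-$, and let $c$ be either of the two speeds
\begin{equation}\label{speeds}
c=\frac{\sqrt{\rho_+}\,U_+\pm\sqrt{\rho_-}\,U_-}{\sqrt{\rho_+}\pm\sqrt{\rho_-}},
\end{equation}
so that $a:=\rho_+q_+^2=\rho_-q_-^2>0$. Then there is a solitary wave of speed $c$ with the following structure.
\begin{enumerate}[label=\rm(\alph*)]
\item There are $\ell>0$ and an even continuous function $h$, positive on $(-\ell,\ell)$ and zero elsewhere, such that
\begin{equation}\label{domains}
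\begin{aligned}
\Omega_+&=\{y>h(x)\}\cup\{-h(x)<y<0\},\\
\Omega_-&=\{y<-h(x)\}\cup\{0<y<h(x)\}.
\end{aligned}
\end{equation}
\item The function $h$ lies in $C^1([-\ell,\ell])\cap C^\infty((-\ell,\ell))$, with $h'<0$ on $(0,\ell)$ and $h'(\pm\ell)=\mp\sqrt3$.
\item The velocity $u$ vanishes in the two bounded components in \eqref{domains}. On the closures of the unbounded components, it vanishes only at $(\pm\ell,0)$.
\end{enumerate}
Up to a dilation by the factor $a/\gamma$, the interface is the same for all values of the parameters.
\end{theorem}

The interface consists of the $x$-axis and the boundary of a lens. It is traced out by a single curve that keeps the heavy fluid on its right. This curve comes from $-\infty$ to $(-\ell,0)$, follows the lower arc to $(\ell,0)$, returns along the axis, follows the upper arc, and leaves for $+\infty$. At each of the two contact points, the moving fluids occupy sectors of $120^\circ$ and the trapped fluids occupy sectors of $60^\circ$.

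The idea is that, at the speeds \eqref{speeds}, the dynamic pressures of the two streams agree. Two flows that are mirror images in the $x$-axis then exert equal pressures along it. The interface can therefore stay flat away from the lens, and no periodic waves are excited. Reflecting a flow along a wall is a classical way to obtain second-mode waves in a symmetric continuous stratification \cite{da}. The speed with the upper sign in \eqref{speeds} is also known as the convection velocity of a mixing layer \cite{dimotakis}.

The reflection leaves us with a one-phase free boundary problem for a stagnant lens on a wall. Lenses of this kind appear as large-amplitude limits in the computations of Pullin and Grimshaw \cite{pg}. The $60^\circ$ contact angle is the one predicted for gravity currents by von K\'arm\'an \cite{karman}; see \cite{benjamin} and the recent rigorous work \cite{cww25}. We know of no earlier existence proof for the lens. Ours uses an integral equation of Nekrasov type, which we solve by contraction about an explicit approximate solution. Fraenkel \cite{fraenkel} followed such a strategy for the extreme Stokes wave. Here all of the constants can be checked by hand.

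The next theorem shows that a solitary wave must be steep, whatever its speed. In particular, there are no small-slope waves for a perturbative construction to find.

\begin{theorem}[Nonexistence]\label{nonexistence}
Let $U_\pm$ and $c$ be arbitrary. Every solitary wave in Case~I satisfies
\begin{equation}\label{five}
\int_{\R^2}\rho\,(u_1-q)^2\,dx\,dy=5\int_{\R^2}\rho\,u_2^2\,dx\,dy=\frac52\,\Pi .
\end{equation}
If $\sup|\eta'|<2/\sqrt5$, then $\eta\equiv0$ and $u\equiv qe_1$.
\end{theorem}

The slope $2/\sqrt5$ corresponds to the angle $\arcsin(2/3)\approx41.8^\circ$. No decay rate is assumed. A consequence of \eqref{five} is the relation $2K=3\Pi$, which for one fluid can be found in \cite{hur15}. Identities that treat the coordinate directions separately are also the basis of \cite{ln}.

\begin{remark}\label{open}
The waves in Theorem~\ref{existence} are self-touching, and they require a jump in the background velocity. We do not decide whether there are solitary waves with a smooth embedded interface steeper than $41.8^\circ$, or whether there are any with $U_+=U_-$.
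\end{remark}

Finally, we describe the far field of the waves that we construct.

\begin{theorem}[Asymptotic form and dipole moment]\label{dipole}
Consider a wave given by Theorem~\ref{existence}.
\begin{enumerate}[label=\rm(\alph*)]
\item There is $p\in\R$ such that, as $|z|\to\infty$ in $\Omega_\pm$,
\[
u_1-iu_2=q_\pm\Big(1-\frac p{z^2}+O(|z|^{-4})\Big).
\]
\item We have $\pi ap=K=\frac32\Pi$. In particular, $p>0$.
\end{enumerate}
\end{theorem}

Dipole asymptotics obtained by inversion at infinity, and formulas relating the dipole moment to the kinetic energy, were established for smooth waves by Wheeler \cite{wheeler} and by Chen, Walsh, and Wheeler \cite{cww}. We use the same method. For our waves, the dipoles in the two fluids cancel in \eqref{bc}, so the interface has no algebraic tail.

\section{Existence of extreme waves}\label{existence section}

In this section we prove Theorem~\ref{existence}.

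\subsection{The one-phase problem}
Most of the work lies in the following statement.

\begin{proposition}[Stagnant lens]\label{lens}
There are $\ell>0$, a function $h$ with the properties listed in Theorem~\ref{existence}\textup{(a)--(b)}, and a function $\psi\in C^1(\overline D)$ on $D:=\{y>h(x)\}$, even in $x$, such that
\begin{equation}\label{onephase}
\begin{alignedat}{2}
\Delta\psi&=0&\qquad&\text{in }D,\\
\psi&=0&&\text{on }\partial D,\\
|\nabla\psi|^2&=2y&&\text{on }\partial D\cap\{|x|\le\ell\},\\
\nabla\psi&\to e_2&&\text{as }|z|\to\infty.
\end{alignedat}
\end{equation}
Moreover, $\nabla\psi$ vanishes only at $(\pm\ell,0)$.
\end{proposition}

\subsection{Change of variables}
We first explain where our integral equation comes from. This derivation is only motivation; the implication that we need is proved in Section~\ref{reconstruction}.

Let $\kappa\zeta(z)$ be the complex potential, with $\kappa>0$ chosen so that $\zeta$ maps $D$ onto the upper half-plane and the free arc onto $(-1,1)$. Writing $\zeta=\tanh\sigma$ and $\sigma=s+ir$ turns $D$ into the strip $0<r<\pi/2$. The arc becomes the line $r=0$, and the wall becomes the line $r=\pi/2$. Let $w=\psi_y+i\psi_x$, and let $\theta(s)$ be its argument on $r=0$, so that $h'=-\tan\theta$. Differentiating $|w|^2=2y$ along the arc and integrating from the endpoint gives
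\begin{equation}\label{cube}
|w(s)|^3=3\kappa\int_s^\infty\sin\theta(s')\sech^2s'\,ds' .
\end{equation}
On the other hand, $\log w$ is holomorphic and is real on $r=\pi/2$, so $|w|$ determines $\theta$.

To express these two relations, define for odd $f$ and even $k$
\[
\A f(s):=\cosh^2s\int_s^\infty f(s')\sech^2s'\,ds',\qquad
\widehat{\T k}(\xi):=-i\tanh\Big(\frac{\pi\xi}2\Big)\hat k(\xi).
\]
Then $\A f$ is even, $\T k$ is odd, and
\begin{equation}\label{ode}
(\A f)'=2(\tanh s)\,\A f-f .
\end{equation}
Set
\[
\theta_0(s):=\frac23\arctan(\sinh s),\qquad Z_\infty:=\frac{\sqrt3}4 .
\]
The equation that we will solve is
\begin{equation}\label{nekrasov}
\theta=\theta_0+\frac13\,\T\log\frac Z{Z_\infty},\qquad Z:=\A(\sin\theta).
\end{equation}
The term $\theta_0$ tends to $\pm\pi/3$ as $s\to\pm\infty$ and accounts for the two corners.

\subsection{Functional-analytic setting}
We look for $\theta-\theta_0$ among the odd functions in $L^2(\R)$. By Plancherel's theorem,
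\begin{equation}\label{Tbound}
\n{\T k}\le\n k,\qquad \n{(\T k)'}\le\n{k'}.
\end{equation}
We will also use the representation
\begin{equation}\label{kernel}
\T k=-G*k'\quad\text{for }k\in H^1(\R),\qquad G(s):=\frac1\pi\log\coth\frac{|s|}2,
\end{equation}
which is verified in Appendix~\ref{appendix}. For odd $f$ and $s>0$,
\begin{equation}\label{positive}
(G*f)(s)=\int_0^\infty\big(G(s-s')-G(s+s')\big)f(s')\,ds' .
\end{equation}
Since $G$ is positive and strictly decreasing in $|s|$, the kernel in \eqref{positive} is positive and is at most $G(s-s')$.

The operator $\A$ obeys the following inequalities of Hardy type.

\begin{lemma}\label{hardy}
If $f\in L^2(\R)$ is odd, then $\A f\in H^1(\R)$ and
\[
\n{\A f}\le\frac1{\sqrt3}\n f,\qquad \n{(\A f)'}\le\n f,\qquad \sup|\A f|\le\sqrt{\frac23}\,\n f .
\]
\end{lemma}

\begin{proof}
Write $t=\tanh s$ and $E=\A f$. For $s\ge0$ we have
\[
\cosh^4s\int_s^\infty\sech^4s'\,ds'=\frac{2+t}{3(1+t)^2}\le\frac23,
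\]
so the third bound follows from the Cauchy--Schwarz inequality.

For the other two, we may assume by density that $f$ is continuous with compact support. Then $E$ has compact support as well. We use \eqref{ode} and integrate by parts, noting that $t'=1-t^2$ and $t(0)=0$. This gives
\[
\n f^2=\n{2tE-E'}^2=\int_0^\infty\big(E'^2+(2+2t^2)E^2\big)\,ds=\n{E'+tE}^2+3\n E^2 .
\]
The third expression is at least $\n{E'}^2$, and the fourth is at least $3\n E^2$.
\end{proof}

Next, we record how close $\theta_0$ is to solving \eqref{nekrasov}. The proof is an explicit computation, which we give in Appendix~\ref{appendix}.

\begin{lemma}[Approximate solution]\label{approx}
Let $Z_0:=\A(\sin\theta_0)$ and $k_0:=\log(Z_0/Z_\infty)$. Then $Z_0-Z_\infty\in H^m(\R)$ for every $m$, and
\[
Z_0\ge\frac{9\sqrt3-12}{10}>0.3588,\qquad \n{Z_0'}\le\frac1{9\sqrt3},\qquad \n{\T k_0}\le\frac4{27}.
\]
Moreover, $\theta_0=\frac23\,G*\tanh$.
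\end{lemma}

\subsection{Solution of the integral equation}

\begin{lemma}\label{fixed}
Equation \eqref{nekrasov} has an odd solution $\theta=\theta_0+\beta$ with $\n\beta\le1/6$ and $Z\ge2/9$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of odd $\beta\in L^2(\R)$ with $\n\beta\le1/6$. For $\beta\in\mathcal B$, put $Z_\beta:=\A(\sin(\theta_0+\beta))$. Since the sine is $1$-Lipschitz, Lemmas~\ref{hardy} and \ref{approx} give
\[
Z_\beta\ge0.3588-\frac16\sqrt{\frac23}>0.3588-0.1361>\frac29,
\]
and $Z_\beta-Z_\infty\in H^1(\R)$. We may therefore define
\[
\F(\beta):=\frac13\,\T\log\frac{Z_\beta}{Z_\infty},
\]
which is odd and lies in $H^1(\R)$. By \eqref{Tbound} and Lemma~\ref{hardy},
\begin{equation}\label{contraction}
\n{\F(\beta_1)-\F(\beta_2)}\le\frac13\cdot\frac92\cdot\frac1{\sqrt3}\,\n{\beta_1-\beta_2}=\frac{\sqrt3}2\,\n{\beta_1-\beta_2}.
\end{equation}

It remains to see that $\F$ preserves $\mathcal B$. We use the inequality $|\log(A/B)|\le|A-B|/\sqrt{AB}$, valid for $A,B>0$. Since $Z_\beta Z_0>\frac29\cdot0.3588>(0.28)^2$, we find
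\[
\n{\F(\beta)}\le\frac13\n{\T k_0}+\frac{\n{Z_\beta-Z_0}}{3\cdot0.28}
\le\frac4{81}+\frac1{0.84\cdot6\sqrt3}<0.050+0.115<\frac16 .
\]
The contraction mapping principle now supplies a fixed point of $\F$ in $\mathcal B$.
\end{proof}

\begin{remark}
The argument for \eqref{contraction} shows that this is the only odd solution of \eqref{nekrasov} with $\theta-\theta_0\in L^2$ and $\inf Z>1/(3\sqrt3)$.
\end{remark}

\subsection{Pointwise bounds for \texorpdfstring{$\theta$}{theta}}

\begin{lemma}\label{pointwise}
The solution in Lemma~\ref{fixed} is smooth. It satisfies $\theta(s)\to\pm\pi/3$ as $s\to\pm\infty$, and
\[
0<\theta(s)\le\frac\pi3+\frac14<\frac\pi2\qquad\text{for }s>0 .
\]
\end{lemma}

\begin{proof}
We know that $\beta=\F(\beta)\in H^1(\R)$, which gives the limits. If $\beta\in H^m$ for some $m\ge1$, then $\sin\theta-\sin\theta_0\in H^m$. Hence $Z-Z_0\in H^{m+1}$ by \eqref{ode}, and so $\beta=\F(\beta)\in H^{m+1}$. Thus $\theta$ is smooth.

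By \eqref{Tbound} and Lemmas~\ref{hardy} and \ref{approx},
\[
\n{\beta'}\le\frac13\cdot\frac92\,\n{Z'}\le\frac32\Big(\frac1{9\sqrt3}+\frac16\Big)<\frac38 .
\]
As $\beta$ vanishes at $0$ and at infinity, for $s>0$ we have
\[
\beta(s)^2=\int_0^s\beta\beta'-\int_s^\infty\beta\beta'\le\n\beta\,\n{\beta'}\le\frac1{16}.
\]
Therefore $|\beta|\le1/4$ and $|\theta|\le\pi/3+1/4$.

To prove positivity, we combine \eqref{nekrasov} with \eqref{kernel}, \eqref{ode}, and the last statement of Lemma~\ref{approx}. The result is
\begin{equation}\label{nekrasov2}
\theta=\frac13\,G*\Big(2\tanh-\frac{Z'}Z\Big)=\frac13\,G*\Big(\frac{\sin\theta}Z\Big).
\end{equation}
Let $\mu:=\sup_{s>0}\max(-\theta(s),0)$. For $s\ge2/5$ we have $\theta_0(s)\ge\frac23\tanh\frac25>\frac14$, and so $\theta(s)>0$. On $(0,2/5)$ we have $\sin\theta/Z\ge-9\mu/2$. It follows from \eqref{nekrasov2} and \eqref{positive} that
\[
\mu\le\frac{3\mu}2\,\sup_{s>0}\int_0^{2/5}G(s-s')\,ds'=3\mu\int_0^{1/5}G(s)\,ds .
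\]
Since $\coth(s/2)\le3/s$ on $(0,1/5)$, the last integral is at most $(1+\log15)/(5\pi)<1/4$. Hence $\mu=0$. Now $\sin\theta\ge0$ on $(0,\infty)$, and it is not identically zero, so \eqref{nekrasov2} and \eqref{positive} give $\theta>0$ there.
\end{proof}

\subsection{Reconstruction of the flow}\label{reconstruction}

\begin{proof}[Proof of Proposition~\ref{lens}]
Let $\theta$ and $Z$ be as above, and let $k:=\log(Z/Z_\infty)$. Then $k$ is even and lies in $H^1(\R)$, so $\hat k$ is real, even, and integrable. The function
\[
\Phi(\sigma):=\frac1{2\pi}\int_\R\hat k(\xi)\,\frac{e^{i\xi(\sigma-i\pi/2)}}{\cosh(\pi\xi/2)}\,d\xi
\]
is bounded and continuous on the strip $0\le r\le\pi$, and holomorphic in its interior. It is real on $r=\pi/2$, and it equals $k+i\T k$ on $r=0$.

On the same strip, $1-i\sinh\sigma$ has positive real part, and its modulus is $\cosh s+\sin r$. Using the principal branch, define
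\[
w:=C\,(1-i\sinh\sigma)^{-2/3}\,e^{\Phi(\sigma)/3},
\]
where $C>0$ is chosen so that $w(i\pi/2)=1$. Then $w>0$ on $r=\pi/2$, and $w(-\bar\sigma)=\overline{w(\sigma)}$. On $r=0$, equation \eqref{nekrasov} gives $\arg w=\theta$. On that line we also have
\[
|w|^3=\frac{C^3}{Z_\infty}\,Z\sech^2s,
\]
which is \eqref{cube} with $\kappa:=C^3/(3Z_\infty)$. The harmonic function $\arg w$ is bounded, so Lemma~\ref{pointwise} and the maximum principle yield
\begin{equation}\label{sector}
|\arg w|\le\frac\pi3+\frac14<\frac\pi2\qquad\text{for }0\le r\le\frac\pi2 .
\end{equation}

We now regard $w$ as a function of $\zeta=\tanh\sigma$ on the closed upper half-plane. It is continuous, it tends to $1$ at infinity, and it vanishes only at $\zeta=\pm1$. Near these two points, $|w|$ is comparable to $|1-\zeta^2|^{1/3}$. We can therefore define a continuous map $z(\zeta)$ on the closed half-plane by
\[
\frac{dz}{d\zeta}=\frac\kappa w,\qquad \re z(0)=0,\qquad \im z(1)=0 .
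\]
It satisfies $z(-\bar\zeta)=-\overline{z(\zeta)}$, and $z/\zeta\to\kappa$ at infinity. By \eqref{sector}, $\re(dz/d\zeta)>0$ away from $\pm1$. Every difference quotient of $z$ is an average of $dz/d\zeta$ over a segment, and so it has positive real part. Hence $z$ is injective, and $x=\re z$ is an increasing homeomorphism of the real axis.

The image of the real axis is thus the graph of an even continuous function $h$. Since $z$ is proper, the image of the open half-plane is both open and closed in the complement of this graph. The behavior at infinity shows that it is $D=\{y>h(x)\}$.

Put $\ell:=\re z(1)$. Because $w$ is real for real $\zeta$ with $|\zeta|>1$, we have $h=0$ for $|x|\ge\ell$. Along $\zeta=\tanh s$, equation \eqref{cube} gives
\[
\frac d{ds}|w|^2=\frac2{3|w|}\,\frac d{ds}|w|^3=-\frac{2\kappa\sin\theta\,\sech^2s}{|w|}=2\,\frac{dy}{ds}.
\]
Both $w$ and $y$ vanish at $\zeta=1$, and hence $|w|^2=2y$ on the arc. In particular, $h>0$ on $(-\ell,\ell)$. Since $h'=-\tan\theta$, the remaining properties of $h$ follow from Lemma~\ref{pointwise}.

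Finally, let $\psi:=\kappa\im\zeta(z)$. This function is harmonic in $D$, even in $x$, and zero on $\partial D$. Moreover, $\psi_y+i\psi_x=w$, which gives the rest of the proposition.
\end{proof}

\subsection{Proof of existence}

\begin{proof}[Proof of Theorem~\ref{existence}]
Let $\lambda:=a/\gamma$. We replace $\ell$, $h$, and $\psi$ from Proposition~\ref{lens} by $\lambda\ell$, $\lambda h(\cdot/\lambda)$, and $\lambda\psi(\cdot/\lambda)$, keeping the same names. The only change in \eqref{onephase} is that the condition on the arc becomes
\begin{equation}\label{scaled}
a|\nabla\psi|^2=2\gamma y .
\end{equation}
Extend $\psi$ to $\{y<-h(x)\}$ as an odd function of $y$. Define $\Omega_\pm$ by \eqref{domains}, and set
\begin{equation}\label{udef}
u:=\begin{cases}q_\pm(\psi_y,-\psi_x)&\text{in }\{\pm y>h(x)\},\\ 0&\text{in }\{0<|y|<h(x)\}.\end{cases}
\end{equation}
Then \eqref{bulk} and the first condition in \eqref{bc} hold. Since $\nabla\psi(\pm\ell,0)=0$, the restrictions $u_\pm$ are continuous on $\overline{\Omega_\pm}$.

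Because $\rho_+q_+^2=\rho_-q_-^2$, the second condition in \eqref{bc} reads
\[
\rho_+|u_+|^2-\rho_-|u_-|^2=2\gamma y .
\]
We check it on each piece of $S$.
\begin{itemize}
\item On the rays $\{y=0,\ |x|\ge\ell\}$, both terms on the left equal $a|\nabla\psi|^2$.
\item On the segment $\{y=0,\ |x|<\ell\}$, both velocities vanish.
\item On the upper arc, $u_-=0$, and the condition is \eqref{scaled}.
\item On the lower arc, $u_+=0$, and the condition is $-a|\nabla\psi|^2=2\gamma y$. This is the reflection of \eqref{scaled}.
\end{itemize}
Lastly, $\Pi=\gamma\int h^2\,dx$ is finite, and $K$ is finite by Lemma~\ref{farfield} below.
\end{proof}

\section{Asymptotic properties}

In this section, $\psi$ is the rescaled and reflected stream function from \eqref{udef}, and $w=\psi_y+i\psi_x$.

\begin{lemma}\label{farfield}
There is $p\in\R$ such that, as $|z|\to\infty$,
\[
w=1-\frac p{z^2}+O(|z|^{-4}),\qquad \psi=y-\frac{py}{|z|^2}+O(|z|^{-3}).
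\]
\end{lemma}

\begin{proof}
By the reflection principle, $\psi$ is harmonic across the rays $\{y=0,\ |x|>\ell\}$. Thus $w$ is holomorphic outside a disk, and it tends to $1$. After the inversion $z\mapsto1/z$, the singularity at the origin is removable, so $w$ has a convergent expansion in powers of $1/z$. On the real axis, $w=\psi_y$ is real and even. Hence only even powers occur, and their coefficients are real. Integrating, and using that $\psi=0$ on the rays, we obtain $\psi=\im(z+p/z)+O(|z|^{-3})$.
\end{proof}

In view of \eqref{udef}, this proves Theorem~\ref{dipole}(a).

\section{Nonexistence and the dipole moment formula}

\subsection{Nonexistence}

\begin{proof}[Proof of Theorem~\ref{nonexistence}]
Let $v:=u-qe_1$, and set
\[
I_1:=\int_{\R^2}\rho v_1^2\,dx\,dy,\qquad I_2:=\int_{\R^2}\rho v_2^2\,dx\,dy .
\]
By assumption, $v\in L^2(\R^2)$ and $\eta\in L^2(\R)\cap L^\infty(\R)$. The tensor
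\[
M:=\rho\Big(v\otimes v-\frac12|v|^2\,\mathrm{Id}\Big)
\]
is integrable, and it is divergence free in each of $\Omega_\pm$.

Take $N=(-\eta',1)$. On either side of $S$ we have $v\cdot N=q\eta'$ and $|v|^2=|u|^2-q^2-2qv_1$. Together with \eqref{bc}, these give
\[
\jump{MN}=\jump{\rho q(v_1+\eta'v_2)}e_2-\gamma\eta N .
\]
For a compactly supported $C^1$ vector field $X$, the divergence theorem therefore yields
\begin{equation}\label{master}
\int_{\R^2}M:DX\,dx\,dy=\int_\R\Big(\gamma\eta\,X\cdot N-X_2\jump{\rho q(v_1+\eta'v_2)}\Big)\,dx,
\end{equation}
where the integrand on the right is evaluated at $(x,\eta(x))$.

Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and let $\chi_R:=\chi(\cdot/R)$. We make three choices of $X$ and let $R\to\infty$. In each case, the terms in which $\chi_R$ is differentiated tend to zero by dominated convergence.

First, take $X=x\chi_Re_1$. Integrating by parts on the right of \eqref{master}, we obtain
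\begin{equation}\label{id1}
\frac12(I_1-I_2)=\frac\gamma2\int_\R\eta^2\,dx=\Pi .
\end{equation}

Next, take $X=y\chi_Re_2$. To evaluate the jump term, write $v=(\varphi_y,-\varphi_x)$ in $\Omega_\pm$. By the kinematic condition, the harmonic function $\varphi$ can be normalized so that $\varphi=-q\eta$ on $S$. Since $\nabla\varphi\cdot N=v_1+\eta'v_2$, Green's formula gives
\[
\int_\R\chi_R\,\eta\jump{\rho q(v_1+\eta'v_2)}\,dx=\int_{\R^2}\rho\big(\chi_R|v|^2+\varphi\,\nabla\varphi\cdot\nabla\chi_R\big)\,dx\,dy .
\]
Integrating $\varphi_y$ along vertical lines from $S$ shows that $\n\varphi_{L^2(B_{2R})}=O(R)$. The last term above is thus bounded by a constant times $\n v_{L^2(\R^2\setminus B_R)}$, which tends to zero. Consequently, \eqref{master} becomes
\begin{equation}\label{id2}
\frac12(I_2-I_1)=2\Pi-(I_1+I_2).
\end{equation}
Solving \eqref{id1} and \eqref{id2} gives $I_1=5\Pi/2$ and $I_2=\Pi/2$. This is \eqref{five}.

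Finally, take $X=(y-\eta(x))\chi_Re_2$, which vanishes on $S$. We find
\[
\frac12(I_2-I_1)=\int_{\R^2}\rho\,\eta'v_1v_2\,dx\,dy .
\]
Since $I_1=5I_2$, the Cauchy--Schwarz inequality gives
\[
2I_2\le\sup|\eta'|\sqrt{I_1I_2}=\sqrt5\,\sup|\eta'|\;I_2 .
\]
If $\sup|\eta'|<2/\sqrt5$, then $I_2=0$. Hence $I_1=\Pi=0$, and the wave is trivial.
\end{proof}

\subsection{Dipole moment formula}

\begin{proof}[Proof of Theorem~\ref{dipole}\textup{(b)}]
Let $D_R:=\{y>h(x)\}\cap B_R$ with $R$ large, and let $C_R$ be the semicircular part of its boundary. Put $\varphi:=\psi-y$. On the rest of $\partial D_R$ we have $\psi=0$ and $\varphi=-h$. Therefore
\[
\int_{D_R}|\nabla\varphi|^2\,dx\,dy=\int_{D_R}\nabla\cdot(\psi\nabla\varphi-\varphi e_2)\,dx\,dy
=\int_{C_R}\Big(\psi\,\partial_n\varphi-\frac yR\,\varphi\Big)\,|dz|-\int_\R h\,dx,
\]
where $\partial_n$ is the outward normal derivative. By Lemma~\ref{farfield}, the integral over $C_R$ tends to $\pi p$. The two unbounded components in \eqref{domains} thus contribute $a(\pi p-\int h\,dx)$ to $K$. In the two bounded components, $\rho|u-qe_1|^2=a$, so these contribute $a\int h\,dx$. Hence $K=\pi ap$.

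For the second identity, we apply Cauchy's theorem to $z(w^2-1)$ on $D_R$ and take imaginary parts. The integral over $C_R$ tends to $-2\pi ip$, and the integrals over the two horizontal segments are real. On the arc, $w\,dz$ is real, so \eqref{scaled} gives
\[
w^2\,dz=|w|^2\,d\bar z=\frac{2\gamma}a\,h\,d\bar z .
\]
The integral of $z\,dz$ over the arc is zero. We conclude that
\[
2\pi p=\frac{2\gamma}a\int_{-\ell}^\ell h\,(h-xh')\,dx=\frac{3\gamma}a\int_{-\ell}^\ell h^2\,dx=\frac{3\Pi}a . \qedhere
\]
\end{proof}

\appendix
\section{The approximate solution}\label{appendix}

We begin with three Fourier transforms:
\begin{equation}\label{ft}
\hat G(\xi)=\frac{\tanh(\pi\xi/2)}\xi,\qquad
\widehat{\sech}(\xi)=\frac\pi{\cosh(\pi\xi/2)},\qquad
\widehat{\sech^2}(\xi)=\frac{\pi\xi}{\sinh(\pi\xi/2)} .
\end{equation}
The last two are standard. The first follows by transforming the series
\[
G(s)=\frac2\pi\sum_{j\ge0}\frac{e^{-(2j+1)|s|}}{2j+1}
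\]
term by term and using the partial fraction expansion of $\tanh$. It implies \eqref{kernel}.

\begin{proof}[Proof of Lemma~\ref{approx}]
By \eqref{ft}, $G*\sech^2=\sech$. The odd functions $\frac23G*\tanh$ and $\theta_0$ therefore have the same derivative, and so they are equal.

For $s\ge0$, put $\alpha:=\arctan(\sinh s)$ and $X:=\sech s$. Then $\sin\alpha=\tanh s$ and $\cos\alpha=X$. We use the classical integral
\[
\int_0^\infty\frac{\tau^\nu\,d\tau}{1+2\tau\cos\alpha+\tau^2}=\frac{\pi\sin\nu\alpha}{\sin\pi\nu\,\sin\alpha},\qquad 0<\nu<1,\quad 0<\alpha<\pi,
\]
with $\nu=2/3$. It gives
\[
\sin\theta_0(s)=f(X)\tanh s,\qquad
f(X):=\frac{\sin(2\alpha/3)}{\sin\alpha}=\frac{\sqrt3}{2\pi}\int_0^\infty\frac{\tau^{2/3}\,d\tau}{1+2\tau X+\tau^2}.
\]
From the first expression for $f$ we read off $f(0)=\sqrt3/2$ and $f'(0)=-1/3$. Since $dX=-X\tanh s\,ds$, we obtain
\[
Z_0(s)=H(\sech s),\qquad H(X):=\int_0^1f(Xt)\,t\,dt .
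\]
In particular,
\[
H(0)=Z_\infty,\qquad H'(0)=-\frac19,\qquad H(1)=\int_0^{\pi/2}\sin\frac{2\alpha}3\cos\alpha\,d\alpha=\frac{9\sqrt3-12}{10}.
\]

The function $H$ is smooth on $(-1,\infty)$, so $Z_0-Z_\infty$ lies in every $H^m(\R)$. On $[0,1]$, it is a positive superposition of functions of the form $X\mapsto1/(A+BX)$ with $A,B>0$. These are decreasing and log-convex, and hence so is $H$. It follows that on $[0,1]$,
\[
H\ge H(1),\qquad 0\le-H'\le\frac19,\qquad 0\le-\frac{H'}H\le-\frac{H'(0)}{H(0)}=\frac4{9\sqrt3}.
\]
The first inequality is the lower bound for $Z_0$. The second gives $|Z_0'|\le\frac19|\sech'|$, and since $\n{\sech'}^2=1/3$, the bound for $\n{Z_0'}$ follows.

The third inequality says that
\[
0\le k_0'\le\frac4{9\sqrt3}\,(-\sech')\qquad\text{on }(0,\infty).
\]
By \eqref{kernel} and the positivity of the kernel in \eqref{positive}, we deduce that $|\T k_0|\le\frac4{9\sqrt3}\,\T\sech$ on $(0,\infty)$. Finally, Plancherel's theorem and \eqref{ft} give
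\[
\n{\T\sech}^2=\frac\pi4\int_\R\tanh^2\frac{\pi\xi}2\,\sech^2\frac{\pi\xi}2\,d\xi=\frac13 .
\]
Thus $\n{\T k_0}\le4/27$.
\end{proof}

\end{document}
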